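\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\dom}{\textnormal{dom}}
\newcommand{\Dom}{\textnormal{Dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Convergence of the zone diagram iteration]{On the rate of convergence of the zone diagram iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zone diagrams are approximated by an iteration due to Asano, Matou\v{s}ek and Tokuyama. Reem proved that it converges to double zone diagrams in proper geodesic spaces with the geodesic inclusion property. He asked how fast it converges, and whether that property is needed. We answer both questions. In a class of geodesic spaces which contains all convex subsets of uniformly convex and uniformly smooth normed spaces, and all spaces of curvature bounded below, the iteration converges geometrically to a unique zone diagram. No compactness is assumed, and the sites are arbitrary positively separated closed sets. In inner product spaces, with sites at mutual distance at least $1$, the worst-case number of iterations needed for accuracy $\epsilon$ within distance $L$ of the sites is $\Theta(L^2+L\log(1/\epsilon))$. For every finite set of point sites in the Euclidean plane the error after $n$ iterations has exact order $4^{-n}$. For strictly convex norms which are not smooth, the error can have order $n^{-a}$ for any $a>0$. In every normed plane which is not strictly convex, the limit can fail to be a double zone diagram.
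\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Voronoi cell of a site $P_k$ consists of the points which are at least as close to $P_k$ as to the other sites. In a zone diagram the comparison is made with the other \emph{regions} instead. The regions are thus given only implicitly, as a solution of a fixed point equation $R=\Dom(R)$. Asano, Matou\v{s}ek and Tokuyama \cite{AMT1,AMT2} introduced this object and proved its existence and uniqueness for finitely many points in the Euclidean plane. They proposed to approximate it by iterating $\Dom$, starting from the sites. The even iterates increase, the odd ones decrease, and the zone diagram lies between them.

Existence and uniqueness were later studied in other spaces. Reem and Reich \cite{RR} showed that fixed points of $\Dom^2$, called double zone diagrams, always exist, as do zone diagrams of two sites. Kopeck\'a, Reem and Reich \cite{KRR} proved existence, under a mild condition, for finitely many disjoint compact sites in a compact convex subset of a uniformly convex space. Kawamura, Matou\v{s}ek and Tokuyama \cite{KMT} proved existence and uniqueness in finite dimensional normed spaces which are smooth and strictly convex. They showed that uniqueness can fail without smoothness, and suggested that their proof might extend to compact sites in a Hilbert space.

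The most general convergence theorem that we know of is due to Reem \cite[Theorem 5.2]{Reem}. It concerns positively separated closed sites in a proper geodesic space with the geodesic inclusion property, a non-branching condition. There the even and odd iterates tend to the least and the greatest double zone diagram. The proof uses compactness and gives no error estimate. Reem calls the estimation of the number of iterations a major open problem \cite[Subsection 6.4]{Reem} and suggests that the rate may be geometric \cite[Remark 9.2]{Reem}. He also asks whether his theorem holds in all proper geodesic spaces, or at least in all finite dimensional normed spaces \cite[Remark 9.4]{Reem}. For two points in the Euclidean plane the boundary curves can be computed efficiently by a special method \cite{AMT1}, but we are not aware of an earlier bound on the speed of the iteration, even in that plane.

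\subsection{Contributions}
We prove geometric convergence in every geodesic space which satisfies a uniform version of the geodesic inclusion property and a uniform smoothness condition (Theorem \ref{thm:main}). The space need not be proper or complete, and distances to the sites need not be attained. The limit is the unique zone diagram. This extends the existence and uniqueness theorem of \cite{KMT} to Hilbert spaces, $L_p$ spaces with $1<p<\infty$, spheres and closed Riemannian manifolds, among others.

In the Euclidean case we obtain bounds of the correct order. Theorem \ref{thm:count} determines the worst-case number of iterations up to an absolute constant factor, independently of the dimension and of the number of sites. Theorem \ref{thm:four} shows that in the original setting of \cite{AMT2} the error always has exact order $4^{-n}$, in agreement with the fast convergence observed in \cite{Reem}.

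Finally, neither of our two hypotheses can be omitted. Geometric convergence is false in the full generality of Reem's theorem (Theorem \ref{thm:slow}), and the conclusion of that theorem fails in every normed plane which is not strictly convex (Theorem \ref{thm:flat}). For a related iteration, which produces distance $k$-sectors, a failure in the $\ell_1$ plane was noted in \cite[Section 4]{IKMRT}.

\subsection{Paper layout}
Section \ref{sec:notation} fixes the notation and Section \ref{sec:spaces} introduces the class of spaces. Section \ref{sec:alg} describes the algorithm and the idea behind the error estimate. The theorems are stated in Section \ref{sec:thms} and proved in Section \ref{sec:proofs}. Section \ref{sec:end} lists some remaining questions.

\section{Notation and definitions}\label{sec:notation}
Throughout, $(X,d)$ is a geodesic metric space: any two points $x,y$ are the endpoints of an isometric copy $[x,y]$ of a real interval. Operations and inclusions between tuples of sets are understood component by component. The \emph{sites} form a tuple $P=(P_k)_{k\in K}$ of at least two, and possibly infinitely many, nonempty closed sets. We always assume that they are positively separated:
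\[
\sigma:=\inf\{d(P_j,P_k): j\neq k\}>0.
\]
The \emph{level} of a point $x$ is $s(x):=d(x,\bigcup_k P_k)$.

\begin{defin}
For nonempty $A,B\subseteq X$ let $\dom(A,B):=\{x: d(x,A)\le d(x,B)\}$. For a tuple $R=(R_k)_{k\in K}$ of nonempty sets let
\[
\Dom(R):=\Bigl(\dom\Bigl(P_k,\bigcup_{j\ne k}R_j\Bigr)\Bigr)_{k\in K}.
\]
We call $R$ a zone diagram if $\Dom(R)=R$, and a double zone diagram if $\Dom^2(R)=R$.
\end{defin}

The mapping $\Dom$ reverses inclusions, and its values are tuples of closed sets. The tuple $\Dom(P)$ is the Voronoi diagram, and $s(x)=d(x,P_k)$ on its $k$-th component.

\section{Two uniform properties of geodesic metric spaces}\label{sec:spaces}

\begin{defin}
\begin{enumerate}
\item[(U1)] The space $X$ has the uniform geodesic inclusion property if for all $\epsilon,R>0$ there is $\mu=\mu(\epsilon,R)\in(0,1)$ with the following property. Whenever $\{p,y,z,b\}$ has diameter at most $R$, $d(p,y)\ge\epsilon$ and $d(z,y)\le d(z,p)$, we have
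\[
\min\{d(b,p),d(b,y)\}\le d(z,p)+(1-\mu)d(z,b).
\]
\item[(U2)] The space $X$ is uniformly smooth if for all $\epsilon,R,\eta>0$ there is $\tau=\tau(\epsilon,R,\eta)>0$ with the following property. Whenever $a\in[a^-,a^+]$, $0<d(a,a^\pm)\le\tau$ and $\epsilon\le d(a,y)\le R$, we have
\[
\frac{d(a^+,y)-d(a,y)}{d(a,a^+)}+\frac{d(a^-,y)-d(a,y)}{d(a,a^-)}\le\eta .
\]
\end{enumerate}
\end{defin}

By (U1), if $z\ne b$ lies on segments $[b,p]$ and $[b,y]$ of equal length, then $p=y$. This is the geodesic inclusion property of \cite{Reem}. Condition (U2) says that the distance from a point has no convex corners along geodesics, in a uniform way.

We say that $X$ has \emph{curvature bounded below} if, after rescaling the metric, it satisfies the four point condition of \cite{BGP}: for every $z$ and any three points different from $z$, the three comparison angles at $z$, taken in the hyperbolic plane, have sum at most $2\pi$.

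\begin{prop}\label{prop:spaces}
Conditions \textnormal{(U1)} and \textnormal{(U2)} hold in every convex subset of a uniformly convex and uniformly smooth normed space, and in every geodesic space of curvature bounded below.
\end{prop}

\begin{expl}
The first class contains the convex subsets of inner product spaces, of $L_p$ for $1<p<\infty$, and of finite dimensional smooth and strictly convex spaces \cite{BL}. By Toponogov's theorem, the second contains the complete connected Riemannian manifolds whose sectional curvature is bounded below.
\end{expl}

\section{A qualitative description of the algorithm and its error}\label{sec:alg}

\begin{alg}[\cite{AMT2}]
Put $T^{(i)}:=\Dom^i(P)$ for $i\ge0$. The inner approximations are $I^{(n)}:=T^{(2n)}$ and the outer approximations are $O^{(n)}:=T^{(2n+1)}$.
\end{alg}

Let $m:=\overline{\bigcup_n I^{(n)}}$ and $M:=\bigcap_n O^{(n)}$. We use the following facts, valid in every metric space \cite[Lemma 8.2 and Theorem 5.1]{Reem}. The sequence $(I^{(n)})$ increases, the sequence $(O^{(n)})$ decreases, and
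\begin{equation}\label{eq:known}
m\subseteq M=\Dom(m),\qquad m\subseteq R\subseteq M\ \text{ for every double zone diagram }R.
\end{equation}
Since regions may be unbounded, we measure the error up to a given level $\rho$:
\[
E_n(\rho):=\sup\bigl\{d(x,I^{(n)}_k):\ k\in K,\ x\in O^{(n)}_k,\ s(x)\le\rho\bigr\}.
\]
If $s\le\rho$ on $X$, for instance if $X$ has diameter at most $\rho$, then $E_n(\rho)$ bounds the Hausdorff distances from $I_k^{(n)}$ and $O_k^{(n)}$ to the $k$-th region of any zone diagram.

An error at a point is inherited from an error at a competing point of another region in the preceding iterate, and it may be amplified on the way. The uniqueness proof in \cite{KMT} compares the least and the greatest double zone diagram by means of a dichotomy: on passing to the competing point, either the level drops by a definite amount or the gap does not shrink. That dichotomy rests on a cone contained in each region. We borrow both the dichotomy and the cone.

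Three further ingredients are needed. We strengthen the second alternative to growth of the gap by a fixed factor. We weight the error by an exponential function of the level, as is customary for Volterra equations, so that both alternatives give a contraction. Lastly, these estimates apply only to small errors, and nothing is known to be small at the outset. We therefore apply them only below a level which increases by a fixed amount in each iteration.

\section{The convergence theorems}\label{sec:thms}

\begin{thm}\label{thm:main}
Suppose that $X$ satisfies \textnormal{(U1)} and \textnormal{(U2)}. Then $m=M$, and this tuple is the unique zone diagram and the unique double zone diagram. For every $\rho>0$ there are $C>0$ and $q\in(0,1)$ such that
\[
E_n(\rho)\le Cq^n\qquad\text{for all }n\ge0 .
\]
The numbers $C$ and $q$ depend only on $\sigma$, $\rho$ and the moduli $\mu$ and $\tau$.
\end{thm}

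Let $N(L,\epsilon)$ be the least $n$ such that $E_n(L\sigma)\le\epsilon\sigma$ for all tuples of sites in all convex subsets of inner product spaces.

\begin{thm}\label{thm:count}
If $X$ is a convex subset of an inner product space, then
\begin{equation}\label{eq:hilbert}
E_n(L\sigma)\le\frac{\sigma}{64}\exp\Bigl(64L-\frac{n}{48L}\Bigr)\qquad\text{for all }L\ge1,\ n\ge0.
\end{equation}
There are absolute constants $c_1,c_2>0$ such that for all $L\ge1$ and $0<\epsilon\le1/4$,
\[
c_1\bigl(L^2+L\log(1/\epsilon)\bigr)\le N(L,\epsilon)\le c_2\bigl(L^2+L\log(1/\epsilon)\bigr).
\]
The lower bound holds already for finite sets of point sites in the Euclidean plane.
\end{thm}

The configurations in this lower bound depend on $L$ and $\epsilon$. A fixed planar configuration behaves better in the long run.

\begin{thm}\label{thm:four}
Let $X$ be the Euclidean plane and let the sites be finitely many points. For every $\rho\ge\sigma/2$ there is $C$, depending on $\rho$ and on the sites, such that
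\[
\frac{\sigma}{2}\,4^{-n}\le E_n(\rho)\le C\,4^{-n}\qquad\text{for all }n\ge0 .
\]
The lower bound holds for all sites in all geodesic spaces.
\end{thm}

The last two theorems concern the hypotheses. The space in the first of them satisfies (U1) and all the assumptions of \cite[Theorem 5.2]{Reem}.

\begin{thm}\label{thm:slow}
For every $a>0$ there are a strictly convex norm on $\R^2$, a compact rectangle $X$ and two sites in $X$ such that $m=M$, but the Hausdorff distances from $I_k^{(n)}$ and from $O_k^{(n)}$ to $M_k$ have exact order $n^{-a}$.
\end{thm}

\begin{thm}\label{thm:flat}
In every normed plane which is not strictly convex there are positively separated point sites for which $\Dom(M)\ne m$, so that $m$ is not a double zone diagram. The same happens for finitely many point sites in a suitable compact convex subset of that plane.
\end{thm}

Consequently, the conclusion of \cite[Theorem 5.2]{Reem} holds in all compact convex subsets of a finite dimensional normed space if and only if the norm is strictly convex. Sufficiency is Reem's theorem, and necessity follows from Theorem \ref{thm:flat} by passing to a two dimensional subspace.

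\section{Proofs of the theorems and of auxiliary claims}\label{sec:proofs}

\subsection{Preliminary facts}

\begin{proof}[\bf Proof of Proposition \ref{prop:spaces}]
Suppose that $p,y,z,b$ satisfy the hypotheses of (U1) and violate its conclusion. Put $r=d(z,p)\ge\epsilon/2$, $r'=d(z,y)$ and $t=d(z,b)$. Then $t>0$, both $d(b,p)$ and $d(b,y)$ lie in $(r+t-\mu t,r+t]$, and $r-\mu t<r'\le r$. We show that $d(p,y)<\epsilon$ if $\mu$ is small in terms of $\epsilon$ and $R$, which is a contradiction.

In the normed case let $w=(b-z)/t$, and let $f$ be a functional of norm one with $f(b-p)=\|b-p\|$. Then $f(w)>1-\mu$, so $\bigl\|w+\frac{b-p}{\|b-p\|}\bigr\|>2-\mu$. By uniform convexity, $\frac{b-p}{\|b-p\|}$ is within $\theta(\mu)$ of $w$, where $\theta(\mu)\to0$ as $\mu\to0$. The same holds with $y$ in place of $p$. Hence $\|p-y\|\le2R\theta(\mu)+\mu R$, which proves (U1). Geodesics are line segments, so (U2) follows from the uniform Fr\'echet differentiability of the norm on $\{x:\|x\|\ge\epsilon\}$.

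In the second case let $\phi$ be the comparison angle at $z$ between $b$ and $p$. By the hyperbolic law of cosines,
\[
(1+\cos\phi)\sinh r\sinh t=\cosh(r+t)-\cosh d(b,p)\le\mu t\sinh(2R).
\]
Thus $\phi\to\pi$ uniformly as $\mu\to0$. The same holds with $y$ and $r'$ in place of $p$ and $r$. By the four point condition, the comparison angle at $z$ between $p$ and $y$ tends to $0$. Since $|r-r'|\le\mu R$, so does $d(p,y)$.

For (U2), let $\phi_\pm$ be the comparison angles at $a$ between $y$ and $a^\pm$. The comparison angle between $a^-$ and $a^+$ is $\pi$. Hence $\phi_++\phi_-\le\pi$ and $\cos\phi_++\cos\phi_-\ge0$. It remains to use the expansion
\[
d(a^\pm,y)=d(a,y)-d(a,a^\pm)\cos\phi_\pm+O\bigl(d(a,a^\pm)^2\bigr),
\]
which is uniform for $\epsilon\le d(a,y)\le R$.
\end{proof}

Part (a) of the next lemma is known; see \cite{AMT2,KMT} and \cite[Lemma 8.9]{Reem}.

\begin{lem}\label{lem:basic}
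The following hold in every geodesic space.
\begin{enumerate}[(a)]
\item If $j\ne k$, then $d(P_k,O_j^{(0)})\ge d(P_k,P_j)/2\ge\sigma/2$. Hence $I_k^{(1)}$ contains every $x$ with $4d(x,P_k)\le\inf_{j\ne k}d(P_k,P_j)$.
\item For all $k$ and $n$, the set $M_k$ lies in the interior of $O_k^{(n)}$.
\item $E_n(\sigma/2)\ge4^{-n}\sigma/2$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $y\in O_j^{(0)}$, then $d(P_j,P_k)\le d(y,P_j)+d(y,P_k)\le2d(y,P_k)$. The second assertion follows from the triangle inequality.

(b) Let $R,R'$ be iterates such that $R'$ contains the open $\eta$-neighborhood of $R$. Let $x\in\Dom(R')_k$ and $j\ne k$. By (a), $x\notin R_j'$. Moving along segments from $x$ to $R_j$, we get $d(x,P_k)\le d(x,R'_j)\le d(x,R_j)-\eta$. Thus $\Dom(R)$ contains the open $\eta/2$-neighborhood of $\Dom(R')$. Starting with $R=T^{(0)}$, $R'=T^{(2)}$ and $\eta=\sigma/4$, we find by induction that $O^{(n)}$ contains a neighborhood of $O^{(n+1)}$.

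(c) Let $b_0=\sigma/2$ and $b_{n+1}=(\sigma+b_n)/4$, so that $3b_n-\sigma=4^{-n}\sigma/2$. We claim that $d(I_j^{(n)},P_k)\ge2b_n$ for $j\ne k$. This is clear for $n=0$. If it holds for $n$, then $O_k^{(n)}\supseteq\{x:d(x,P_k)\le b_n\}$. As in (b), each $x\in I_j^{(n+1)}$ then satisfies $d(x,P_j)\le d(x,P_k)-b_n$. Since $d(x,P_j)+d(x,P_k)\ge\sigma$, the claim holds for $n+1$.

Now take $j\neq k$, $p\in P_j$ and $p'\in P_k$ with $d(p,p')\le\sigma+\eta$. The point $x\in[p,p']$ with $d(p,x)=b_n$ lies in $O_j^{(n)}$, and $d(x,I_j^{(n)})\ge2b_n-d(x,p')\ge3b_n-\sigma-\eta$. Let $\eta\to0$.
\end{proof}

The role of the cone of \cite{KMT} will be played by the following set. For $p,a\in X$, let $\mathcal C(p,a)$ consist of all $z$ such that $d(z,p)\le d(a,p)$ and
\[
d(z,p)\le d(z,e)\quad\text{for every $e\in X$ with $d(e,p)\ge\sigma/2$ and $d(a,p)\le d(a,e)$.}
\]
Note that $a\in\mathcal C(p,a)$.

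\begin{lem}\label{lem:segment}
Suppose that $X$ satisfies \textnormal{(U1)}.
\begin{enumerate}[(a)]
\item Let $a\in[p,b]$, $d(a,y)\le d(a,p)$, $d(p,y)\ge\sigma/2$ and $2d(p,b)\le R$. Then
\[
d(b,p)-d(b,y)\ge\mu(\sigma/2,R)\,d(a,b).
\]
\item Let $b\in O_k^{(n)}$ and $\delta>0$. There is $\eta>0$ such that $\mathcal C(p,a)\subseteq O_k^{(n)}$ whenever $p\in P_k$, $d(b,p)\le s(b)+\eta$, $a\in[p,b]$ and $d(a,b)\ge\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is (U1) with $z=a$. For (b), let $\mu=\mu(\sigma/2,2s(b)+2)$ and $\eta<\min\{1,\mu\delta\}$. Let $e\in I_j^{(n)}$ with $j\ne k$, so that $d(e,p)\ge\sigma/2$. If $d(a,e)<d(a,p)$, then (a) gives $d(b,e)\le d(b,p)-\mu\delta<s(b)$, contrary to $b\in O_k^{(n)}$. Thus $d(a,p)\le d(a,e)$. Therefore every $z\in\mathcal C(p,a)$ satisfies $d(z,P_k)\le d(z,e)$ for all such $e$.
\end{proof}

\subsection{Geometric convergence}
Fix $\rho\ge\sigma/4$.

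\begin{defin}\label{def:adm}
A pair $(A,c)$ with $A>0$ and $0<c\le1$ is admissible if the following holds. Let $a\in[p,b]$ and $y\in X$ satisfy
\begin{equation}\label{eq:config}
d(a,y)\le r:=d(a,p)\le\rho,\qquad0<\delta:=d(a,b)\le A,\qquad d(p,y)\ge\sigma/2 .
\end{equation}
Then there is $z\in\mathcal C(p,a)$ such that $\alpha:=r-d(z,y)\ge0$ and
\begin{equation}\label{eq:adm}
\Gamma:=\frac{d(b,p)-d(b,y)}{\delta}\ge\exp\Bigl(c-\frac{\alpha}{A}\Bigr).
\end{equation}
\end{defin}

Observe that \eqref{eq:config} forces $r\ge\sigma/4$.

\begin{prop}\label{prop:wave}
If $X$ satisfies \textnormal{(U1)} and $(A,c)$ is admissible, then
\[
E_n(\rho)\le A\exp(\rho/A-cn/3)\qquad\text{for all }n\ge0.
\]
\end{prop}

\begin{proof}
Put $\kappa=c/3$ and $\rho_n=\min\{\rho,\kappa An\}$, and define for $t\ge0$
\[
g_n(t)=A\exp\bigl(\min\{t,\rho_n\}/A-\kappa n\bigr)+\max\{t-\rho_n,0\}.
\]
The function $g_n$ is increasing and $1$-Lipschitz, and
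\begin{equation}\label{eq:g}
g_n(t)\le A\exp(t/A-\kappa n)\qquad\text{for }0\le t\le\rho .
\end{equation}
So it suffices to prove that
\begin{equation}\label{eq:ind}
d(x,I_k^{(n)})\le g_n(s(x))\qquad\text{for all }k\in K,\ x\in O_k^{(n)}.
\end{equation}
This holds for $n=0$, since $g_0(t)=A+t$. Assume it for $n$. Because $O^{(n)}=\Dom(I^{(n)})$, any two points $x,x'$ taken from different components of $O^{(n)}$ satisfy
\begin{equation}\label{eq:sep}
s(x)\le d(x,x')+g_n(s(x')).
\end{equation}
Let $b\in O_k^{(n)}$ and write $s=s(b)$. We show that $d(b,I_k^{(n+1)})\le g_{n+1}(s)$. Since $O^{(n+1)}\subseteq O^{(n)}$, this will complete the induction.

\emph{Case 1: $s\le\rho_{n+1}$.} Let $\delta=g_{n+1}(s)=A\exp(s/A-\kappa(n+1))\le A$. By \eqref{eq:g}, $g_n(s)\le e^\kappa\delta$. We may assume $s>\delta$, since $P_k\subseteq I_k^{(n+1)}$. Choose $\eta>0$ so small that Lemma \ref{lem:segment}(b) applies and
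\[
\eta\le0.3\,\kappa\delta,\qquad\eta<\delta e^{-\rho/A}\bigl(e^{3\kappa}-e^{5\kappa/2}\bigr).
\]
Take $p\in P_k$ with $d(b,p)\le s+\eta$, and $a\in[p,b]$ with $d(a,b)=\delta$. Then $r:=d(a,p)\le s+\eta-\delta\le s$. It suffices to show that $a\in I_k^{(n+1)}$.

If not, there are $j\ne k$ and $y\in O_j^{(n)}$ with $d(a,y)<r$. By Lemma \ref{lem:basic}(a), \eqref{eq:config} holds. Let $z$ and $\alpha$ be given by Definition \ref{def:adm}. Then $z\in O_k^{(n)}$ and $s(z)\le r\le s$, so \eqref{eq:sep} gives
\[
s(y)\le r-\alpha+e^\kappa\delta\le s+h-\alpha,\qquad\text{where } h:=(e^\kappa-1)\delta+\eta\le\tfrac32\kappa\delta .
\]
If $h\le\alpha$, then $g_n(s(y))\le\delta\exp(\kappa+(h-\alpha)/A)$ by \eqref{eq:g}. If $h>\alpha$, then the Lipschitz property gives $g_n(s(y))\le e^\kappa\delta+h-\alpha\le\delta\exp(\kappa+(h-\alpha)/\delta)$. Since $\delta\le A$, in both cases $g_n(s(y))\le\delta\exp(5\kappa/2-\alpha/A)$. Now \eqref{eq:adm} and a second use of \eqref{eq:sep} yield
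\[
\delta e^{3\kappa-\alpha/A}\le d(b,p)-d(b,y)\le\eta+g_n(s(y))\le\eta+\delta e^{5\kappa/2-\alpha/A}.
\]
As $\alpha\le\rho$, this contradicts the choice of $\eta$.

\emph{Case 2: $s>\rho_{n+1}$.} Take $p\in P_k$ with $d(b,p)\le s+\eta$, and $b'\in[p,b]$ with $d(p,b')=\rho_{n+1}$. For small $\eta$ we have $b'\in O_k^{(n)}$ by Lemma \ref{lem:segment}(b). Case 1 applies to $b'$, and so
\[
d(b,I_k^{(n+1)})\le s+\eta-\rho_{n+1}+g_{n+1}(\rho_{n+1})=g_{n+1}(s)+\eta .
\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We may assume $\rho\ge\sigma/4$, and we construct an admissible pair. Let
\begin{gather*}
\mu=\mu(\sigma/2,3\rho+\sigma),\qquad\tau=\min\{\sigma/16,\tau(\sigma/8,\rho,\mu/8)\},\\
\alpha_0=\mu\tau/4,\qquad c=\log(1+\mu/8).
\end{gather*}
Choose $A\in(0,\tau]$ with $\exp(c-\alpha_0/A)\le\mu$. Assume \eqref{eq:config}. If $\Gamma\ge1+\mu/8$, take $z=a$. Otherwise
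\begin{equation}\label{eq:forward}
d(b,y)>r-\mu\delta/8\ge d(a,y)-\mu\delta/8 .
\end{equation}
By Lemma \ref{lem:segment}(a) we have $\Gamma\ge\mu$. So it suffices to find $z\in\mathcal C(p,a)$ with $d(z,y)\le r-\alpha_0$. If $d(a,y)<\sigma/8$, then again $z=a$ will do.

In the remaining case let $a^-$ be the point of $[p,b]$ between $p$ and $a$ with $d(a,a^-)=\tau$. By the triangle inequality, (U2) and \eqref{eq:forward}, we have $\tau\le d(a^-,y)\le r+\mu\tau/4$. Let $z\in[a^-,y]$ satisfy $d(a^-,z)=\mu\tau/2$. Then $d(z,y)\le r-\alpha_0$, and
\begin{equation}\label{eq:cone}
d(z,p)+(1-\mu)d(z,a)\le r-\tau+\frac{\mu\tau}2+(1-\mu)\Bigl(\tau+\frac{\mu\tau}2\Bigr)=r-\frac{\mu^2\tau}{2}<r .
\end{equation}
If $z\notin\mathcal C(p,a)$, there is $e$ with $d(e,p)\ge\sigma/2$, $d(a,e)\ge r$ and $d(z,e)<d(z,p)$. The set $\{p,e,z,a\}$ has diameter at most $3\rho$. Hence (U1) and \eqref{eq:cone} give $r=\min\{d(a,p),d(a,e)\}<r$, which is absurd. Thus $(A,c)$ is admissible.

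Proposition \ref{prop:wave} now gives the error estimate. In particular $d(x,I_k^{(n)})\to0$ for every $x\in M_k$, so $M\subseteq m$. The other assertions follow from \eqref{eq:known}.
\end{proof}

\subsection{The number of iterations in inner product spaces}

\begin{lem}\label{lem:hilbert}
If $X$ is a convex subset of an inner product space, then the pair $A=\sigma/64$, $c=\sigma/(16\rho)$ is admissible.
\end{lem}

\begin{proof}
Rescale so that $\sigma=4$, $A=1/16$ and $c=1/(4\rho)$. Assume \eqref{eq:config}; then $r\ge1$. Put
\[
u=\frac{a-p}{r},\qquad\omega=\frac{\ip{u}{y-a}}{r}\in[-1,1],\qquad\theta=\frac1{2r},\qquad\lambda=\theta-(1-\theta)\omega\le1 .
\]
We have $|b-p|^2-|b-y|^2\ge2\delta r(1+\omega)$ and $|b-p|+|b-y|\le2(r+\delta)$. As $\delta/r\le\theta/8$, this gives
\begin{equation}\label{eq:Gamma}
\Gamma\ge\frac{1+\omega}{1+\delta/r}=\frac{1-\lambda}{(1-\theta)(1+\delta/r)}\ge(1-\lambda)e^{3\theta/4}.
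\end{equation}
Since $c\le\theta/2$, we can take $z=a$ if $\lambda\le0$.

Suppose that $\lambda>0$. The set $\mathcal C(p,a)$ is the intersection of $X$ with a ball and a family of half-spaces, so it is convex. It contains $a$ and all points of $X$ within distance $1$ of $p$, among them $p'=p+\theta(y-p)$. Hence it contains $z=a+\lambda(p'-a)$. From $y-z=\lambda(1-\theta)ru+(1-\lambda\theta)(y-a)$ and $|y-a|\le r$ we get
\[
\frac{|y-z|^2}{r^2}\le1-2\lambda^2+\lambda^2\bigl(\theta^2+(1-\theta)^2-2\theta(1-\theta)\omega\bigr)\le1-\lambda^2 .
\]
Thus $\alpha\ge r\lambda^2/2$, that is, $\alpha/A\ge4\lambda^2/\theta$. If $\lambda\le1/2$, then \eqref{eq:Gamma} gives
\[
\log\Gamma+\frac\alpha A\ge\frac{3\theta}4-2\lambda+\frac{4\lambda^2}\theta=\frac\theta2+\frac{(2\lambda-\theta/2)^2}{\theta}\ge c .
\]
If $\lambda>1/2$, then $\alpha/A\ge2r$. Moreover $4\le|y-p|^2\le2r^2(1+\omega)$, so $\Gamma\ge r^{-2}$ by \eqref{eq:Gamma}. Hence $\log\Gamma+\alpha/A\ge2r-2\log r\ge2\ge c$.
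\end{proof}

For the lower bound we need obstacles which do not react to the other regions. We use small clusters of sites whose regions are all bounded. To the best of our knowledge, such ``flowers'' go back to the examples in \cite{AMT2}.

\begin{lem}\label{lem:flower}
Let $Q$ be the vertex set of a regular $32$-gon of side $1$ in the Euclidean plane, and let $F$ be the union of the regions of its zone diagram. Then $F$ is compact and lies within distance $10$ of the center. Suppose that finitely many point sites are added, all at distance at least $16$ from $Q$, and that still $\sigma=1$. Then the regions of the points of $Q$ do not change.
\end{lem}

\begin{proof}
Let $Z$ be the zone diagram of the enlarged set, which may be $Q$ itself. Let $q\in Q$ and $|x-q|=t\ge4$. One of the two neighbors $q'$ of $q$ satisfies $\ip{x-q}{q'-q}\ge-t\sin(\pi/32)\ge-t/8$. Then $|x-q'|^2\le t^2+t/4+1<(t+1/4)^2$. Since $Z_{q'}$ contains the disc of radius $1/4$ about $q'$, we get $d(x,Z_{q'})<t$.

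So the set $\dom(q,\bigcup_{q'\in Q\setminus\{q\}}Z_{q'})$ lies within distance $4$ of $q$. By Lemma \ref{lem:basic}(a), the regions of the added sites are at distance at least $8$ from $q$, so this set equals $Z_q$. Thus $(Z_q)_{q\in Q}$ is the unique zone diagram of $Q$. Finally, the circumradius of $Q$ is less than $6$.
\end{proof}

\begin{prop}\label{prop:chain}
There is $L_0$ such that the following holds for all $L\ge L_0$ and $n\ge0$. Some finite set of point sites in the Euclidean plane has $\sigma=1$ and $E_n(L)\ge\exp(-500(2n+1)/L)$. If $2n+1\le L^2/(2\cdot10^6)$, then some such set has $E_n(L)\ge1$.
\end{prop}

\begin{proof}
We build a chain of long thin regions. In each iterate, a region which reaches its tip will force the next region to retreat from its own tip, and conversely. All estimates below hold for $L$ larger than an absolute constant.

\emph{Parameters.} Let $J=2n+1$, $\gamma=100/L$ and $\phi=\sqrt\gamma$. For the first assertion take $\beta=-\gamma$ and $\delta_0=1$. For the second take $\beta=4\gamma$ and $\delta_J=1$. Define the remaining numbers, for $0\le k<J$, by
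\[
\delta_{k+1}=\frac{(1-\gamma)\delta_k}{1-\beta+2\gamma},\quad r_0=0.9L,\quad d_k=\frac{r_k}{\cos(\beta+\gamma)},\quad r_{k+1}=d_k+(1-\gamma)\delta_k .
\]
In the first case $e^{-5\gamma}\le\delta_{k+1}/\delta_k\le1-\gamma$, so $\delta_J\ge e^{-500J/L}$. In the second case $\delta_k/\delta_{k+1}\le1-\gamma$, and $J\le1/(200\gamma^2)$ gives $\cos(5\gamma)^{-J}\le e^{13/200}$. In both cases $\delta_k\le1$ and $\sum_k\delta_k\le1/\gamma=0.01L$. Hence all $r_k$ and $d_k$ lie in $[0.9L,L]$. It suffices to find sites with $\sigma=1$ and $E_n(L)\ge\delta_J$.

\emph{Geometry.} For each integer $k$, let $w_k$ be the unit vector with argument $(-1)^k(\pi/4-\phi/2)$. Let $u_k$ be $w_{k-1}$ rotated by $(-1)^k(\pi/2-\beta)$, so that the angle between $u_k$ and $w_k$ is $\phi-\beta$. Put $x_0=0$ and $x_{k+1}=x_k+d_kw_k$. For $0\le k\le J$ let
\[
p_k=x_k-r_ku_k,\qquad W_k=\{x_k-te:\ t\ge0,\ |e|=1,\ \angle(e,u_k)\le\gamma\}.
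\]
We claim that every $z=x_k-te\in W_k$ has the following properties, for indices in $\{0,\dots,J\}$.
\begin{enumerate}[(i)]
\item $|z-x_{k-1}|\ge r_{k-1}$, and $|z-x_j|\ge r_j+500$ if $|j-k|\ge2$.
\item If $t\ge\delta_k$, then $|z-x_{k+1}|\ge r_{k+1}$.
\item If $t<\delta_k$, then $|z-x_{k-1}|<|z-p_k|$.
\end{enumerate}
For (i), let $\nu$ be $w_{k-1}$ rotated by $-(-1)^k(\beta+\gamma)$. Then $\ip e\nu\le0$, $\ip{w_{k-1}}\nu=\cos(\beta+\gamma)$ and $\ip{w_{k-2}}\nu=\sin(\phi-\beta-\gamma)\ge\phi/2$. So $\ip{z-x_j}\nu$ is at least $r_{k-1}$ for $j=k-1$, and at least $r_{k-1}+4\sqrt L$ for $j\le k-2$. For $j\ge k+2$, the first coordinate of $x_j-z$ is at least $1.8L/\sqrt2>1.2L$.

Property (ii) follows from $|x_{k+1}-z|\ge d_k+t\ip e{w_k}\ge d_k+(1-\gamma)t$. For (iii) we use $\ip e{w_{k-1}}\ge\sin(\beta-\gamma)$ and $t\le1$ to get
\[
|z-x_{k-1}|\le d_{k-1}-t\ip e{w_{k-1}}+\frac{t^2}{2d_{k-1}}\le d_{k-1}-t(\beta-2\gamma)<r_k-t\le|z-p_k| .
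\]
The strict inequality is equivalent to $t<\delta_k$.

Since $|p_k-x_{k\pm1}|\ge1.2L$, property (i) also gives $|p_k-x_j|\ge r_j+500$ for all $j\ne k$. In particular $|p_k-p_j|\ge500$.

\emph{The sites.} Let $B_k$ be the open disc with center $x_k$ and radius $r_k$. Let $z_k^\pm$ be the two points of its boundary at angular distance $2\gamma$ from $p_k$. Then
\[
\dom(p_k,\{z_k^+,z_k^-\})=W_k,\qquad170\le|z_k^\pm-p_k|\le200,\qquad|z_k^+-z_k^-|\ge340 .
\]
The set $F$ of Lemma \ref{lem:flower} lies in a closed disc of radius at most $10$ and meets its boundary. For each of the points $z_k^\pm$, place a congruent copy of $Q$ so that this disc is externally tangent to $B_k$ at $z_k^\pm$ and the copy of $F$ contains $z_k^\pm$. The sites are $p_0,\dots,p_J$ and the points of all these copies of $Q$.

The distance estimates show that $\sigma=1$, that Lemma \ref{lem:flower} applies to each copy, and that no copy of $F$ meets any $B_j$. Let $Z$ be the zone diagram, and let the index $k$ refer to the site $p_k$. Since $z_k^\pm$ belong to other regions, $Z_k\subseteq W_k$.

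\emph{The iterates.} We show by induction on $i$ that for $i\le k\le J$,
\[
d(x_k,T_k^{(i)})\ge\delta_k\ \text{ if $i$ is even},\qquad x_k\in T_k^{(i)}\ \text{ if $i$ is odd}.
\]
This is clear for $i=0$. Assume it for $i$, and let $k\ge i+1$. If $i$ is even, then $T^{(i)}\subseteq Z$. By (i), (ii) and the position of the copies of $F$, no component of $T^{(i)}$ other than the $k$-th meets $B_k$. Hence $x_k\in T_k^{(i+1)}$. If $i$ is odd, then $T_k^{(i+1)}\subseteq W_k\cap\dom(p_k,x_{k-1})$, and (iii) applies.

Taking $k=J$ and $i=2n,\,2n+1$, we obtain $E_n(L)\ge d(x_J,I_J^{(n)})\ge\delta_J$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:count}]
Proposition \ref{prop:wave} and Lemma \ref{lem:hilbert} give \eqref{eq:hilbert}, and hence the upper bound on $N=N(L,\epsilon)$. For $L\ge L_0$, Proposition \ref{prop:chain} gives
\[
2N+1\ge\max\bigl\{L\log(1/\epsilon)/500,\ L^2/(2\cdot10^6)\bigr\}.
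\]
For all $L\ge1$, Lemma \ref{lem:basic}(c) gives $N\ge\log_4(1/(2\epsilon))\ge\frac12\log_4(1/\epsilon)$. This shows that $N\ge1$ and settles the range $L\le L_0$.
\end{proof}

\subsection{The exact rate for point sites in the plane}
In this subsection $X$ is the Euclidean plane, $K$ is finite, $P_k=\{p_k\}$, and $Z$ is the zone diagram. The components of $Z$ and of all iterates are closed and convex. The sets $Z_k$ are pairwise disjoint, and $p_k$ is an interior point of $Z_k$.

For $x\in Z_i\setminus\{p_i\}$ let $u_x=(x-p_i)/s(x)$, and for $y\ne x$ put
\[
c(x,y)=\ip{u_x}{y-x}/|y-x| .
\]
Call $(x,y)$ a \emph{contact pair} at level $\rho$ if $x$ and $y$ lie in different regions of $Z$ and $s(x)=s(y)=|x-y|=\rho$.

\begin{lem}\label{lem:contact}
Let $(x^*,y^*)\in Z_i\times Z_j$ be a contact pair.
\begin{enumerate}[(a)]
\item Its level is $d(Z_i,Z_j)$, and $c(x^*,y^*)>0$.
\item Suppose that $(y^*,z^*)$ is also a contact pair, and that $z^*-p_j$ spans an extreme ray of the outer normal cone of $Z_j$ at $y^*$. Then
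\[
\frac{c(y^*,x^*)\,c(z^*,y^*)}{(1+c(x^*,y^*))(1+c(y^*,z^*))}\le\frac14 ,
\]
with equality only if $z^*=x^*$ and $c(x^*,y^*)=c(y^*,x^*)=1$.
\item If $c(x^*,y^*)=c(y^*,x^*)=1$, then all $x\in Z_i$ and $y\in Z_j$ satisfy
\[
|x-x^*|^2+|y-y^*|^2\le72\,|x-y|\bigl(2|x-y|-s(x)-s(y)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $d(y^*,Z_i)\ge s(y^*)=|x^*-y^*|$, the point $x^*$ is the nearest point of $Z_i$ to $y^*$. So $y^*-x^*$ is an outer normal of $Z_i$ at $x^*$. Likewise $x^*-y^*$ is an outer normal of $Z_j$ at $y^*$. Hence $d(Z_i,Z_j)=|x^*-y^*|$. The cosine is positive because $p_i$ is interior to $Z_i$.

(b) If $z^*=x^*$, the expression is a product of two factors of the form $c/(1+c)$ with $0<c\le1$, and we are done. Otherwise $z^*\notin Z_i$, by the uniqueness of nearest points. Then $|x^*-z^*|\ge s(x^*)$, so the angle between $x^*-y^*$ and $z^*-y^*$ is at least $\pi/3$.

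Measure oriented angles from $u_{y^*}$. The outer normals of $Z_j$ at $y^*$ fill an interval $[\theta_-,\theta_+]\subset(-\pi/2,\pi/2)$. This interval contains the angles $\psi_x$ and $\psi_z$ of $x^*-y^*$ and $z^*-y^*$. The vectors $x^*-p_j$ and $z^*-p_j$ have angles $\psi_x/2$ and $\psi_z/2$. The first of them is also an outer normal, because the bisector of $p_j$ and $x^*$ supports $Z_j$ at $y^*$. After a reflection we may assume that $\psi_z/2=\theta_-$. Then $\psi_z\ge\psi_z/2$ and $\psi_x/2\ge\psi_z/2$. Thus $\psi_z\ge0$ and $\psi_z+\pi/3\le\psi_x<\pi/2$. It follows that $c(y^*,x^*)\le\frac12c(y^*,z^*)$, and the expression is at most $1/(4+4c(x^*,y^*))<1/4$.

(c) After a similarity, $p_i=(0,-1)$, $x^*=(0,0)$, $y^*=(0,1)$ and $p_j=(0,2)$. Write $y-x=(\xi,1+h)$. Let $S$ be the left side of the inequality, and put
\[
G=2|x-y|^2-s(x)^2-s(y)^2,\qquad V=\xi^2+h+h^2 .
\]
We have $G\ge0$, because $s(x),s(y)\le|x-y|$. A direct computation gives $G=2\xi^2+2h^2+6h-S$. Hence $S\le6V$. By convexity, $y+(y^*-y)/6\in Z_j$ and $x+(x^*-x)/6\in Z_i$. Therefore
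\[
s(x)^2+s(y)^2\le\Bigl|x-y-\frac{y^*-y}6\Bigr|^2+\Bigl|y-x-\frac{x^*-x}6\Bigr|^2=2|x-y|^2-\frac V3+\frac S{36}.
\]
So $G\ge V/3-S/36\ge S/36$. Finally, $G\le2|x-y|(2|x-y|-s(x)-s(y))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:four}]
The lower bound is Lemma \ref{lem:basic}(c). We prove the upper bound in five steps.

\emph{Step 1: radial errors.} For $n\ge1$ and $x\in O_k^{(n)}$, let $\delta_n(x)$ be the length of $[p_k,x]\setminus I_k^{(n)}$. Put
\[
\Delta_n(\rho)=\max\Bigl\{\delta_n(x):x\in\bigcup_kZ_k,\ s(x)\le\rho\Bigr\}.
\]
The convex set $I_k^{(n)}$ contains the disc of radius $\sigma/4$ about $p_k$, so $\delta_n$ is continuous. For the same reason, if $d(x,I_k^{(n)})=E$, then $p_k+(x-p_k)/(1+4E/\sigma)\in I_k^{(n)}$. Thus
\begin{equation}\label{eq:radial}
\delta_n(x)\le4s(x)E_n(s(x))/\sigma .
\end{equation}

Given $y^+\in O_j^{(n)}\setminus Z_j$, let $y$ be the point where $[p_j,y^+]$ leaves $Z_j$, and let $t=|y^+-y|$. Since $y\in\partial Z_j$, some point $z$ of another region of $Z$ satisfies $|y-z|=s(y)$. Note that $s(z)\le s(y)$. Put $\delta'=\delta_n(z)$. The point $z-\delta'u_z$ lies in a component of $I^{(n)}$ other than the $j$-th, so
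\begin{equation}\label{eq:outer}
|y-z|+t=s(y^+)\le|y-z+tu_y+\delta'u_z| .
\end{equation}
By Lemma \ref{lem:segment}(a), the right side is at most $s(y^+)-\mu t+\delta'$, where $\mu>0$ depends only on $\sigma$ and an upper bound for $s(y^+)$. Hence
\begin{equation}\label{eq:tdelta}
\mu t\le\delta' .
\end{equation}
It follows that $E_n(\rho)\le(1+1/\mu)\Delta_n(\rho)$. So it suffices to show that $4^n\Delta_n(\rho)$ is bounded for every $\rho$.

\emph{Step 2: a first bad level.} Let $\rho^*\ge\sigma/4$ be the supremum of the $\rho$ for which $4^n\Delta_n(\rho)$ is bounded, and suppose that $\rho^*<\infty$. All points below have level at most $2\rho^*+3$, and we fix $\mu$ accordingly. By \eqref{eq:radial} and Theorem \ref{thm:main}, at these levels $\delta_n\le\epsilon_n$, where $\epsilon_n$ tends to $0$ geometrically.

By Lemma \ref{lem:contact}(a), contact pairs occur at only finitely many levels. For $l=1,2,\dots$ choose a level $\rho_l\in(\rho^*,\rho^*+1/l)$ without contact pairs. There is $\alpha_l>0$ such that for all $y,z$ in different regions of $Z$,
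\begin{equation}\label{eq:noescape}
|y-z|=s(y)\le\rho_l+\alpha_l\quad\Longrightarrow\quad s(z)\le\rho_l .
\end{equation}
Indeed, otherwise $s(z)\le s(y)$ and compactness would give a contact pair at level $\rho_l$.

For fixed $l$, let $\Phi_n$ be the maximum of $\delta_n(x)e^{-ls(x)}$ over all $x\in\bigcup_kZ_k$ with $s(x)\le\rho_l$. The sequence $(1+1/n)4^n\Phi_n$ is unbounded. By considering indices at which it attains a new maximum, we find $n=n(l)\ge l$ such that
\begin{equation}\label{eq:record}
4\Phi_{n+1}\ge\Bigl(1+\frac1{n^2+2n}\Bigr)\Phi_n,\qquad4^n\Phi_{n+1}\ge l,\qquad\epsilon_n\le\alpha_l .
\end{equation}
Let $x\in Z_i$ attain $\Phi_{n+1}$, and put $\delta=\delta_{n+1}(x)\le\epsilon_n$. From now on $l\to\infty$, and no constant depends on $l$. Note that $\delta\to0$ and $4^n\delta\to\infty$.

\emph{Step 3: tracing the error back.} The point $a=x-\delta u_x$ lies on $\partial I_i^{(n+1)}$. So there are $j\ne i$ and $\tilde y\in O_j^{(n)}$ with $|a-\tilde y|=s(x)-\delta$. By Lemma \ref{lem:segment}(a), $|x-\tilde y|\le s(x)-\mu\delta$. As $d(x,Z_j)\ge s(x)$, we get $d(\tilde y,Z_j)\ge\mu\delta$.

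The set $Z_j$ has at most countably many corners, and $O_j^{(n)}$ is convex with nonempty interior. Hence there is $y^+\in O_j^{(n)}$ with $|y^+-\tilde y|\le\delta^2$ such that the ray from $p_j$ through $y^+$ contains no corner of $Z_j$. For large $l$ we have $y^+\notin Z_j$. Define $y,t,z,\delta'$ as in Step 1. Then $\mu\delta/2\le t\le\epsilon_n$, and
\[
s(z)\le s(y)\le|y-a|\le s(x)+t\le\rho_l+\alpha_l .
\]
By \eqref{eq:noescape}, $s(z)\le\rho_l$. Therefore \eqref{eq:record} gives
\begin{equation}\label{eq:lower}
4\delta\ge\Bigl(1+\frac1{n^2+2n}\Bigr)e^{l(s(x)-s(z))}\,\delta' .
\end{equation}
Here $l(s(x)-s(z))\ge-n\epsilon_n\to0$, so $\delta'\le(4+o(1))\delta$. Together with \eqref{eq:tdelta}, this shows that $\delta$, $t$ and $\delta'$ are comparable. In particular,
\begin{equation}\label{eq:xy}
s(x)\le|x-y|\le s(x)+O(\delta).
\end{equation}
Also $4^n\delta_n(z)\to\infty$, which forces $\liminf s(z)\ge\rho^*$.

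Pass to a subsequence along which the regions containing $x,y,z$ are fixed and $(x,y,z)\to(x^*,y^*,z^*)$. Then $(x^*,y^*)$ and $(y^*,z^*)$ are contact pairs at level $\rho^*$. Since $y$ is not a corner, $z-p_j$ is the only outer normal direction of $Z_j$ at $y$. In the plane, a limit of such directions is a one-sided normal at the limit point. So $z^*-p_j$ spans an extreme ray of the normal cone at $y^*$.

\emph{Step 4: first order estimates.} Take the inner product of $a-y^+=x-y-\delta u_x-tu_y$ with $(x-y)/|x-y|$, and use $|a-y^+|\le|x-y|-\delta+\delta^2$. This gives the first inequality below. The second comes from expanding the right side of \eqref{eq:outer}:
\[
\delta(1+c(x,y))\le t\,c(y,x)+\delta^2,\qquad t(1+c(y,z))\le\delta'c(z,y)+O(\delta^2).
\]
All four cosines have positive limits, by Lemma \ref{lem:contact}(a). Hence
\begin{equation}\label{eq:upper}
\frac\delta{\delta'}\le\frac{c(y,x)\,c(z,y)}{(1+c(x,y))(1+c(y,z))}+O(\delta).
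\end{equation}
Since $\liminf\delta/\delta'\ge1/4$, Lemma \ref{lem:contact}(b) gives $z^*=x^*$ and $c(x^*,y^*)=c(y^*,x^*)=1$. In particular $z\in Z_i$.

\emph{Step 5: second order estimates.} Let $S=|x-x^*|^2+|y-y^*|^2+|z-x^*|^2$. Each of $1-c(x,y)$ and $1-c(y,z)$ is half the squared distance between two unit vectors which depend smoothly on the points and agree in the limit. So both are $O(S)$, and \eqref{eq:upper} gives
\[
\log(4\delta/\delta')\le C_1(S+\delta).
\]
Apply Lemma \ref{lem:contact}(c) to $(x,y)$ and to $(z,y)$. Using \eqref{eq:xy} and $|y-z|=s(y)$, we obtain
\[
s(x)-s(z)\ge S/C_2-C_2\delta .
\]
For $l\ge C_1C_2$, these two estimates and \eqref{eq:lower} imply
\[
\log\Bigl(1+\frac1{n^2+2n}\Bigr)\le(C_1+lC_2)\delta\le(C_1+nC_2)\epsilon_n .
\]
This is false for large $n$, because $\epsilon_n$ decays geometrically. Hence $\rho^*=\infty$.
\end{proof}

\subsection{The two counterexamples}

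\begin{proof}[\bf Proof of Theorem \ref{thm:slow}]
Let $p=1+1/a$ and
\[
\|(x,y)\|=\tfrac34|y|+\bigl(|x|^p+|y/4|^p\bigr)^{1/p}.
\]
This norm is strictly convex, since its second summand is. It satisfies $\|(0,y)\|=|y|$ and $\|(x,y)\|\ge|x|+\frac34|y|$. Let $X=[-3,3]\times[0,2]$, $P_1=[1,3]\times\{0\}$ and $P_2=[-3,-1]\times\{0\}$. Write $t_+=\max\{t,0\}$. The distance from $(x,y)\in X$ to $P_1$ is $h(x,y)=\|((1-x)_+,y)\|$.

For a $\frac34$-Lipschitz function $f\colon[0,2]\to[-1,2]$, let $R[f]$ be the pair formed by $\{(x,y)\in X:x\ge f(y)\}$ and its mirror image in the $y$-axis. By the lower bound on the norm, the distance to either set is attained horizontally. Therefore
\begin{equation}\label{eq:graph}
\Dom(R[f])_1=\{(x,y)\in X:\ x-h(x,y)+f(y)\ge0\}.
\end{equation}
The function $h$ is nonincreasing in $x$ and $1$-Lipschitz in $y$. So the equation $2\zeta=h(\zeta,y)$ defines a $\frac12$-Lipschitz function $\zeta\colon[0,2]\to(0,1]$, with $\zeta(2)=1$.

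Write $x=\zeta(y)+\xi$ and $H(\xi,y)=h(\zeta(y),y)-h(\zeta(y)+\xi,y)$. Then $H$ is nondecreasing in $\xi$, and $H(0,y)=0$. For a $\frac14$-Lipschitz function $e$ with $|e|\le1$, equation \eqref{eq:graph} becomes
\begin{equation}\label{eq:graph2}
\Dom(R[\zeta+e])_1=\{\xi+H(\xi,y)\ge-e(y)\}.
\end{equation}

\emph{Upper bound.} Let $\omega(t)=(t^p+2^{-p})^{1/p}-\frac12$. Convexity of the norm gives, for $t\ge0$,
\[
-H(-t,y)\ge\|(t,y)\|-\|(0,y)\|\ge\omega(t).
\]
Define $o_0=1$ and $o_{n+1}+\omega(o_{n+1})=o_n$. We have $O^{(0)}=R[0]\subseteq R[\zeta-o_0]$. By \eqref{eq:graph2} and induction,
\[
O^{(n)}\subseteq R[\zeta-o_n],\qquad I^{(n+1)}\supseteq R[\zeta+o_n].
\]
Since $\omega(t)$ is comparable to $t^p$ on $[0,1]$, we have $o_n=O(n^{-a})$. Hence $m=M=R[\zeta]$, and the Hausdorff distances are $O(n^{-a})$.

\emph{Lower bound.} For $0<t\le1/4$ let $e_t(y)=(t-(2-y)/4)_+$. If $e_t(y)>0$ and $|\xi|\le t$, then $y\ge1$ and $(1-\zeta(y)-\xi)_+\le3t$. Hence $0\le h(\zeta(y)+\xi,y)-y\le Ct^p$ with $C=C(p)$, and so $|H(\xi,y)|\le Ct^p$. Let $t$ be so small that $t'=t-Ct^p>0$. Wherever $e_{t'}>0$ we have $e_{t'}=e_t-Ct^p$. Thus \eqref{eq:graph2} gives
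\[
\Dom(R[\zeta+e_t])\supseteq R[\zeta-e_{t'}],\qquad\Dom(R[\zeta-e_t])\subseteq R[\zeta+e_{t'}].
\]
Fix a small $t_0>0$ and put $t_{i+1}=t_i-Ct_i^p$, so that $t_i$ has order $i^{-a}$. Since $P\subseteq R[\zeta+e_{t_0}]$, we get $I^{(n)}\subseteq R[\zeta+e_{t_{2n}}]$ and $O^{(n)}\supseteq R[\zeta-e_{t_{2n+1}}]$. So the point $(1,2)\in M_1$ is at distance at least $t_{2n}$ from $I_1^{(n)}$. The point $(1-t_{2n+1},2)\in O_1^{(n)}$ is at distance $t_{2n+1}$ from $M_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:flat}]
The unit sphere contains a segment. Choose linear coordinates in which its endpoints are $(\pm1,1)$. Then
\[
|x_2|\le\|x\|\le\max\{|x_1|,|x_2|\},
\]
so $\|x\|=|x_2|$ whenever $|x_1|\le|x_2|$. Let $\beta=\|(1,0)\|\le1$. Choose integers $W\ge20/\beta$ and $\Lambda\ge W+6W/\beta$. Let $X$ be either the whole plane or $[-\Lambda,\Lambda]\times[-3\Lambda,3\Lambda]$. Let $Q$ be the set of points $(j,0)\in X$ with $j$ an integer and $j=0$ or $|j|\ge W$. The sites will be the points of $Q$ and one more point $p$.

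Put $\ell(x)=W$ if $|x_1|<W$, and $\ell(x)=1$ otherwise. We claim that, with or without an additional site,
\begin{equation}\label{eq:low}
\|x-q\|\le\ell(x)\qquad\text{for all }q\in Q,\ x\in O_q^{(1)}.
\end{equation}
Indeed, there is $q'\in Q\setminus\{q\}$ with $|x_1-q_1'|\le\ell(x)$. If $|x_2|\ge|x_1-q_1'|$, then $x\ne q$ and $\|x-q'\|=|x_2|\le\|x-q\|$. As $I_{q'}^{(1)}$ contains a ball about $q'$, this contradicts $x\in O_q^{(1)}$. So $\|x-q\|\le\|x-q'\|\le|x_1-q'_1|\le\ell(x)$.

First consider the sites $Q$ alone. Let $H$ be the supremum of the second coordinate on $\bigcup_qM_q$. By Lemma \ref{lem:basic}(a) at the origin, and by \eqref{eq:low}, we have $5\le\beta W/4\le H\le W$. By \eqref{eq:low}, only finitely many of the compact sets $M_q$ rise above height $1$. So the supremum is attained at some $b\in M_{q_0}$, and $|b_1|<W$.

Now add the site $p=(\Lambda,H)$. We show that this does not change $T_q^{(i)}$ for $q\in Q$ and $i\ge2$. Since $T^{(i)}\subseteq O^{(1)}$, only points $x$ with $\|x-q\|\le\ell(x)$ need to be considered. Such a point satisfies $\|x-p\|\ge4\ell(x)$: this distance is at least $H-1$ if $\ell(x)=1$, and at least $\beta(\Lambda-W)-2W$ otherwise. Therefore every point of the ball of radius $\ell(x)$ about $x$ is strictly closer to $q$ than to $p$. In this ball the Voronoi diagram is unchanged, and the components belonging to $p$ never appear. Whether $x\in\Dom(R)_q$ depends only on the part of $R$ in this ball. The assertion follows by induction on $i$.

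From now on the sites are $Q\cup\{p\}$. Let $x$ belong to the open set $U=\{|x_1|<1,\ |x_2-2\Lambda|<1\}$. Then
\[
\|x-p\|=x_2-H\le d\Bigl(x,\bigcup_{q\in Q}M_q\Bigr),
\]
so $U\subseteq\Dom(M)_p$. On the other hand, by Lemma \ref{lem:basic}(b), for each $n$ there is $\eta\in(0,1)$ with $b'=b+(0,\eta)\in O_{q_0}^{(n)}$. Since $\|x-b'\|=x_2-H-\eta<\|x-p\|$, the set $U$ is disjoint from $I_p^{(n+1)}$. Being open, it is disjoint from $m_p$. By \eqref{eq:known}, $\Dom^2(m)=\Dom(M)\ne m$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

\begin{remark}
The proof of Theorem \ref{thm:four} uses the convexity of the regions and the fact that planar normal cones are angular intervals. We do not know the exact rate for a fixed set of points in higher dimensions, or for more general sites in the plane. The examples of Proposition \ref{prop:chain} have a number of sites proportional to $n$, so a better iteration bound may hold when the number of point sites is prescribed.
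\end{remark}

\begin{remark}
Kawamura, Matou\v{s}ek and Tokuyama \cite{KMT} suspected that smoothness of a finite dimensional norm suffices for the uniqueness of zone diagrams. We do not decide this. Theorem \ref{thm:flat} applies also to smooth norms, and it shows that the inner approximations may then miss an open subset of every zone diagram, since every zone diagram contains $\Dom(M)$.
\end{remark}

\begin{remark}
Our estimates concern the exact iterates. Inequality \eqref{eq:hilbert} supplies, for Euclidean spaces, the number of iterations asked for in \cite[Subsection 6.4]{Reem}. A bound on the total running time also requires an analysis of the discretization used within each iteration, which we have not carried out.
\end{remark}

\end{document}
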